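# Back to the Razumov–Stroganov sum rule: a short proof by symmetrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Di Francesco and Zinn-Justin that the components of the groundstate vector of the inhomogeneous $O(1)$ loop model add up to the domain wall partition function of the six-vertex model. The vector is written explicitly as the symmetrization of a single link pattern. It is an eigenvector because a low-degree solution of the exchange relations is determined by the sum of its components. The degrees, normalization and recursion relations of the components follow as well.

AMS Subject Classification: Primary 05A19; Secondary 82B20

## 1. Introduction

Alternating sign matrices (ASM) of size $n$ are in bijection with the configurations of the six-vertex model on an $n\times n$ grid with domain wall boundary conditions [1]. Kuperberg's computation [2] of their number $A_n$ uses this bijection, together with the results of Korepin [3] and Izergin [4] on the partition function $Z_n(z_1,\ldots,z_{2n})$ with one parameter per line.

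The same numbers occur in the $O(1)$ loop model on a cylinder of perimeter $2n$. Batchelor, de Gier and Nienhuis [5] observed that the components of its groundstate vector, suitably normalized, add up to $A_n$. Razumov and Stroganov [6] conjectured an interpretation of each component, which was later established by Cantini and Sportiello [7]. The sum rule itself was first proved by Di Francesco and Zinn-Justin [8], in a stronger form with $2n$ parameters. They normalize the groundstate vector $\Psi_n$ of the inhomogeneous model to have coprime polynomial components. They then show that it has degree $n(n-1)$, that it reduces to $\Psi_{n-1}$ when two adjacent parameters have a special ratio, and that its components add up to $Z_n$.

The difficult point is the existence of an eigenvector of such low degree. In [8] it is settled by a degree bound from the Algebraic Bethe Ansatz, combined with an analysis of the extra factors that could enter the recursion. Later treatments construct a polynomial solution of the quantum Knizhnik–Zamolodchikov (qKZ) system [9,10], which consists of exchange relations and a cyclicity relation. Pasquier's proof [9] does this by identifying a module over the affine Temperley–Lieb algebra with a space of polynomials defined by a vanishing ("wheel") condition; see [11,12] for accounts of this theory. Other constructions, for this model and its close relatives, use multiple contour integrals in a different basis [13,14] or nonsymmetric Macdonald polynomials [15,16].

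Our purpose is to show that these constructions can be bypassed by the following remark (Lemma 4):

> A polynomial solution of the exchange relations, of degree at most $n$ in each variable, is zero if its components add up to zero.

The transfer matrix $T_n$ preserves both the exchange relations and the sum of components, and clearing its denominator costs one degree per variable. So for *any* solution $\Psi$ of degree at most $n-1$ in each variable, the remark gives $(T_n-I)\Psi=0$. There is no cyclicity relation to verify, and no module or space of polynomials to identify. Since the exchange relations express invariance under a finite group, a solution is obtained by summing over that group. The only property of $T_n$ that requires a computation is the Yang–Baxter equation.

Several ingredients are borrowed, although we prove them here. The exchange relations, Lemma 1 and the transport of zeros by $R$-matrices come from [8]. The reduction in Lemma 3, and degree counts based on it, are used by Pasquier [9]; the argument with two incompatible arches is found in [11]. The action of the symmetric group is standard in qKZ theory, and related sums over permutations appear in [16,17]. Lemma 4, its use to obtain the eigenvector equation, and formula (3.7) are new to the best of our knowledge.

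Sect. 2 recalls Korepin's characterization of $Z_n$. In Sect. 3 we define the loop model (Sect. 3.1), write down the vector $\Psi_n$ (Sect. 3.2) and prove four lemmas (Sect. 3.3). The sum rule and the recursion relations are derived in Sect. 3.4, which covers Theorems 2–5 of [8], and the homogeneous limit is taken in Sect. 3.5. Sect. 4 contains some final comments, and Appendix A displays the case $n=2$.

## 2. Six-vertex model with domain wall boundary conditions

Throughout, $q=e^{2i\pi/3}$ and $q^{1/2}=e^{i\pi/3}$, so that $q^3=1$ and $1+q+q^2=0$.

Orient the edges of an $n\times n$ grid so that two arrows enter each vertex, with the external arrows entering on the left and right sides and leaving at the top and bottom. The rows carry the parameters $z_1,\ldots,z_n$ from top to bottom, and the columns carry $z_{n+1},\ldots,z_{2n}$ from left to right. A vertex with row parameter $x$ and column parameter $y$ has one of the weights

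$$a=q^{-1/2}x-q^{1/2}y,\qquad b=q^{-1/2}y-q^{1/2}x,\qquad c=(q^{-1}-q)(xy)^{1/2}.$$

The weight is $c$ if the two horizontal arrows are opposite, $a$ if all arrows point right or up or all point left or down, and $b$ otherwise. As in [8], $Z_n$ denotes the partition function divided by $(-1)^{n(n-1)/2}(q^{-1}-q)^n\prod_i z_i^{1/2}$.

We use the following classical properties, due to Korepin [3] (see also [2]).

(a) $Z_1=1$, and $Z_n$ is a polynomial of degree at most $n-1$ in $z_1$.

(b) $Z_n$ is symmetric in $z_{n+1},\ldots,z_{2n}$.

(c) For $n\ge2$,

$$Z_n\big|_{z_{n+1}=q^2z_1}=\prod_{k\ne1,n+1}(qz_1-z_k)\;Z_{n-1}(z_2,\ldots,z_n,z_{n+2},\ldots,z_{2n}).$$

In (c) the weight $a$ vanishes at the upper left corner, which freezes the first row and column. Their $2n-2$ vertices of type $b$ contribute $(-1)^{n-1}\prod_k(qz_1-z_k)$.

These properties determine the sequence $Z_n$ by induction, since they prescribe a polynomial of degree at most $n-1$ in $z_1$ at the $n$ points $z_1=qz_j$, $j>n$.

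Okada [18] and Stroganov [19] showed that $Z_n$ is the Schur function $s_{Y_n}(z_1,\ldots,z_{2n})$, where

$$Y_n=(n-1,n-1,n-2,n-2,\ldots,1,1,0,0).$$

Our proof does not use this identity.

## 3. Inhomogeneous $O(1)$ loop model

### 3.1. Model and transfer matrix

Let $LP_n$ be the set of link patterns, that is, of non-crossing pairings of the points $1,\ldots,2n$ on a circle. A pair $(i,i+1)$ is called a little arch. A *vector of size $n$* is a combination $F=\sum_{\pi\in LP_n}F_\pi\,\pi$ whose components are rational functions of $z=(z_1,\ldots,z_{2n})$. We write

$$\langle F\rangle=\sum_{\pi\in LP_n}F_\pi .$$

The model lives on a cylinder of square faces that extends upwards to infinity, with columns $1,\ldots,2n$ from left to right. Set

$$p(x,y)=\frac{qx-q^{-1}y}{qy-q^{-1}x}=\frac{x-qy}{y-qx},\qquad 1-p(x,y)=\frac{x-y}{qy-q^{-1}x}.\tag{3.1}$$

Each face carries two arcs joining the midpoints of its sides. In column $i$ they join west to south and north to east with weight $p(z_i,t)$, or west to north and south to east with weight $1-p(z_i,t)$. The transfer matrix $T_n=T_n(t|z)$ attaches one periodic row of faces below a link pattern, erases closed loops, and records the new pairing.

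Two properties are clear from this definition. First, $\langle T_nF\rangle=\langle F\rangle$. Second, if

$$\Lambda=\prod_{i=1}^{2n}(t-qz_i),$$

then the entries of $\Lambda T_n$ are polynomials of degree at most one in each $z_i$.

The groundstate equation is

$$T_n(t|z)\,\Psi=\Psi .\tag{3.2}$$

Its solutions form a line over $\mathbb C(t,z)$. Indeed, $T_n-I$ is singular because $T_n$ preserves sums. Now specialize all the weights to $1/2$. A row in which the two faces alternate suitably sends every pattern to $(1,2)(3,4)\cdots(2n-1,2n)$. So $T_n$ becomes a stochastic matrix with a positive row, and its fixed space has dimension one. The generic dimension cannot be larger.

The *groundstate vector* is the solution of (3.2) with coprime polynomial components. It is unique up to a numerical constant.

### 3.2. Groundstate vector: a closed formula

The Temperley–Lieb generator $e_i$ joins the strands ending at $i$ and $i+1$ and creates the little arch $(i,i+1)$, closed loops being erased. These operators satisfy $e_i^2=e_i$, $e_ie_{i\pm1}e_i=e_i$, and $e_ie_j=e_je_i$ for non-adjacent $i,j$. Define

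$$\check R_i(x,y)=p(x,y)\,I+\big(1-p(x,y)\big)\,e_i .$$

This operator preserves the sum of components, its only denominator is $y-qx$, and

$$\check R_i(x,x)=I,\qquad \check R_i(x,q^2x)=e_i .\tag{3.3}$$

It obeys the unitarity and Yang–Baxter equations

$$\check R_i(x,y)\check R_i(y,x)=I,\tag{3.4}$$

$$\check R_i(x,y)\check R_{i+1}(x,u)\check R_i(y,u)=\check R_{i+1}(y,u)\check R_i(x,u)\check R_{i+1}(x,y).\tag{3.5}$$

The first holds because $e_i$ is a projector and $p(x,y)p(y,x)=1$. For the second, write $\check R_i=p\,(I+fe_i)$ with $f(x,y)=(x-y)/(qx-q^{-1}y)$. The difference of the two sides is a multiple of $e_i-e_{i+1}$, and it vanishes by the identity

$$f(x,y)+f(y,u)+f(x,y)f(y,u)=f(x,u)\big(1-f(x,y)f(y,u)\big).$$

Let $s_iz$ be the list $z$ with its entries in positions $i$ and $i+1$ exchanged, and put

$$(\sigma_iF)(z)=\check R_i(z_i,z_{i+1})\,F(s_iz),\qquad 1\le i\le 2n-1 .\tag{3.6}$$

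By (3.4) and (3.5), the $\sigma_i$ satisfy the Coxeter relations, so they define an action $w\mapsto\sigma_w$ of the symmetric group $S_{2n}$. We call $F$ *invariant* if it satisfies the exchange relations $\sigma_iF=F$ for $1\le i\le 2n-1$. No relation between the positions $2n$ and $1$ is imposed.

Choose any link pattern $\pi_*$, and define

$$\Psi_n=(-q)^n\sum_{w\in S_{2n}}\sigma_w(\phi_n\,\pi_*),\qquad 
\phi_n(z)=\prod_{k=1}^n(z_{2k-1}z_{2k})^{n-k}\prod_{1\le i<j\le 2n}\frac{z_i-qz_j}{z_i-z_j}.\tag{3.7}$$

This vector is invariant by construction. As the $\check R_i$ preserve sums, its sum of components is the symmetric function

$$W_n=\langle\Psi_n\rangle=(-q)^n\sum_{w\in S_{2n}}\phi_n(z_{w(1)},\ldots,z_{w(2n)}).\tag{3.8}$$

We shall prove that $\Psi_n$ is the groundstate vector, with exactly the normalization of [8], and that $W_n=Z_n$.

### 3.3. Main properties and lemmas

**Lemma 1.** *If $F$ is invariant, so is $T_nF$.*

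Cut the row of faces open between the columns $2n$ and $1$. Regard its west end followed by its upper ends as incoming strands $0,\ldots,2n$. Regard its lower ends followed by its east end as outgoing strands $0,\ldots,2n$. The open row is then the combination of Temperley–Lieb diagrams

$$M(z)=\check R_{2n-1}(z_{2n},t)\cdots\check R_1(z_2,t)\,\check R_0(z_1,t).$$

One application of (3.5) gives $M(z)\check R_i(z_i,z_{i+1})=\check R_{i-1}(z_i,z_{i+1})M(s_iz)$. The outgoing strands $i-1,i$ are the lower ends of the columns $i,i+1$. Closing the row again, we obtain

$$T_n(t|z)\,\check R_i(z_i,z_{i+1})=\check R_i(z_i,z_{i+1})\,T_n(t|s_iz),$$

which says that $T_n$ commutes with $\sigma_i$. ∎

The next lemma moves a zero one step to the right.

**Lemma 2.** *Let $i<k<2n$ and $\gamma\in\mathbb C$, and let $F$ be a polynomial vector with $\sigma_kF=\pm F$. If $F$ vanishes at $z_k=\gamma z_i$, then it vanishes at $z_{k+1}=\gamma z_i$. The same is true of a single component $F_\pi$, provided $\pi$ has no arch $(k,k+1)$.*

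Set $z_{k+1}=\gamma z_i$ in $F(z)=\pm\check R_k(z_k,z_{k+1})F(s_kz)$. The $R$-matrix is finite at a generic point of this hyperplane, and $F(s_kz)$ is zero by hypothesis. If $\pi$ has no arch $(k,k+1)$, the term $e_k$ does not contribute to the component $\pi$. Then $F_\pi(z)=\pm p(z_k,z_{k+1})F_\pi(s_kz)$, and the same argument applies. ∎

Let $\varphi_i:LP_{n-1}\to LP_n$ insert a little arch at the positions $(i,i+1)$. We extend it linearly to vectors.

**Lemma 3.** *Let $F$ be an invariant polynomial vector of size $n\ge2$.*

*(i) If $\pi$ has no arch $(i,i+1)$, where $1\le i<2n$, then $F_\pi$ vanishes at $z_{i+1}=q^2z_i$.*

*(ii) There is a vector $F'$ of size $n-1$, polynomial in $z_1,z_3,\ldots,z_{2n}$, such that*

$$F\big|_{z_2=q^2z_1}=\prod_{k=3}^{2n}(qz_1-z_k)\;\varphi_1F' .\tag{3.9}$$

*For each value of $z_1$, $F'$ is invariant as a function of $z_3,\ldots,z_{2n}$.*

At $z_{i+1}=q^2z_i$ the exchange relation reads $F(z)=e_iF(s_iz)$, by (3.3). This proves (i).

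Now let $z_2=q^2z_1$. If in addition $z_3=qz_1$, then $z_3=q^2z_2$. No pattern contains both arches $(1,2)$ and $(2,3)$, so $F$ vanishes there by (i). The restriction $F|_{z_2=q^2z_1}$ is still fixed by $\sigma_3,\ldots,\sigma_{2n-1}$, so by Lemma 2 it vanishes at $z_k=qz_1$ for every $k\ge3$. Together with (i), this gives (3.9). Finally, $F'$ is invariant because the prefactor is symmetric in $z_3,\ldots,z_{2n}$, the map $\varphi_1$ is injective, and $e_k\varphi_1=\varphi_1e_{k-2}$ for $3\le k<2n$. ∎

We come to the key statement.

**Lemma 4.** *Let $F$ be an invariant polynomial vector of size $n$, of degree at most $n$ in each variable. If $\langle F\rangle=0$, then $F=0$.*

For $n=1$ there is only one component, and nothing to prove. Let $n\ge2$. For each value of $z_1$, the vector $F'$ of (3.9) is invariant, has zero sum, and has degree at most $n-1$ in each of $z_3,\ldots,z_{2n}$. By induction $F'=0$, so $F$ vanishes at $z_2=q^2z_1$. By Lemma 2 it vanishes at $z_k=q^2z_1$ for all $k=2,\ldots,2n$. As a polynomial in $z_1$, each component thus has $2n-1>n$ roots, and must be zero. ∎

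### 3.4. Sum rule and recursion for the groundstate vector

**Theorem 1.** *The components of $\Psi_n$ are homogeneous polynomials of total degree $n(n-1)$ and of degree at most $n-1$ in each variable. Moreover $T_n(t|z)\Psi_n=\Psi_n$ for all $t$.*

Let $\Delta=\prod_{i<j}(z_i-z_j)$. We first check that $\Delta\Psi_n$ is a polynomial. Computing $\sigma_w$ along a reduced word, we have

$$\sigma_w(\phi_n\pi_*)=\phi_n(z_{w(1)},\ldots,z_{w(2n)})\;\mathcal R_w\,\pi_* .$$

Here $\mathcal R_w$ is a product of $R$-matrices, with one factor $\check R_k(z_a,z_b)$ for each pair $a<b$ such that $b$ precedes $a$ in the list $w(1),\ldots,w(2n)$. The denominator of this factor is $z_b-qz_a$. Since $b$ precedes $a$, it cancels against the numerator of $\phi_n(z_{w(1)},\ldots,z_{w(2n)})$. The only remaining denominator is $\pm\Delta$.

The polynomial vector $\Delta\Psi_n$ changes sign under each $\sigma_i$. As $\check R_i(x,x)=I$, it vanishes at $z_{i+1}=z_i$. By Lemma 2 it vanishes at $z_j=z_i$ for all $j>i$. It is therefore divisible by $\Delta$, and $\Psi_n$ is a polynomial.

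The entries of the $R$-matrices and the fractions in $\phi_n$ are homogeneous of degree zero, and they stay bounded when any one variable tends to infinity. The monomial in $\phi_n$ has total degree $n(n-1)$ and exponents at most $n-1$. This gives the stated degrees.

Finally, fix $t$ and consider $F=\Lambda\,(T_n-I)\Psi_n$. It is a polynomial vector of degree at most $n$ in each $z_i$. It is invariant, by Lemma 1 and the symmetry of $\Lambda$. Its sum is zero because $T_n$ preserves sums. Hence $F=0$ by Lemma 4. ∎

**Theorem 2.** *The components of $\Psi_n$ add up to the domain wall partition function:*

$$\sum_{\pi\in LP_n}\Psi_{n,\pi}(z_1,\ldots,z_{2n})=Z_n(z_1,\ldots,z_{2n}).$$

*In particular $\Psi_n\neq0$.*

We start from the identity

$$-q\left(\frac{z_1-qz_2}{z_1-z_2}+\frac{z_2-qz_1}{z_2-z_1}\right)=-q(1+q)=1,\tag{3.10}$$

which says that $W_1=1$. For $n\ge2$, Lemma 3 gives

$$W_n\big|_{z_2=q^2z_1}=\prod_{k=3}^{2n}(qz_1-z_k)\;\langle\Psi_n'\rangle .\tag{3.11}$$

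Divide both sides by $(z_1z_2)^{n-1}=(qz_1)^{2n-2}$, and let $z_1\to\infty$ with $z_3,\ldots,z_{2n}$ fixed and distinct.

On the left we use (3.8). All the fractions stay bounded, so the monomial in $\phi_n$ suppresses every term except those with $\{w(1),w(2)\}=\{1,2\}$. In these terms the fractions with $i\le2<j$ tend to $1$, and the sum over the two orders of $1,2$ is given by (3.10). The limit is therefore $W_{n-1}(z_3,\ldots,z_{2n})$.

On the right the rescaled prefactor tends to $1$. So $\langle\Psi_n'\rangle$ is a polynomial in $z_1$ with a finite limit at infinity, and it equals that limit:

$$\langle\Psi_n'\rangle=W_{n-1}(z_3,\ldots,z_{2n}).\tag{3.12}$$

The polynomial $W_n$ is symmetric in all its variables and has degree at most $n-1$ in each. By (3.11) and (3.12), the $W_n$ are nonzero and have the properties (a), (b), (c) of Sect. 2. Hence $W_n=Z_n$. ∎

We record a consequence. Let $r$ be the rotation $i\mapsto i+1$ of link patterns. The transfer matrix is unchanged when the points and the parameters are rotated together, so the rotated vector is again a solution of (3.2). It is thus proportional to $\Psi_n$, and it has the same nonzero sum because $W_n$ is symmetric. Therefore

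$$\Psi_{n,\pi}(z_1,\ldots,z_{2n})=\Psi_{n,r\pi}(z_{2n},z_1,\ldots,z_{2n-1}).\tag{3.13}$$

Lemma 4 now lifts the recursion from the sum to the individual components.

**Theorem 3.** *For $n\ge2$ and $1\le i<2n$,*

$$\Psi_n\big|_{z_{i+1}=q^2z_i}=\prod_{k\ne i,i+1}(qz_i-z_k)\;\varphi_i\Psi_{n-1}(z_1,\ldots,z_{i-1},z_{i+2},\ldots,z_{2n}).\tag{3.14}$$

*That is, $\Psi_{n,\pi}$ vanishes there if $\pi$ has no arch $(i,i+1)$, and equals the displayed product times $\Psi_{n-1,\pi'}$ if $\pi=\varphi_i\pi'$.*

For fixed $z_1$, the difference $\Psi_n'-\Psi_{n-1}(z_3,\ldots,z_{2n})$ is an invariant polynomial vector of size $n-1$, of degree at most $n-2$ in each variable. Its sum is zero by (3.12), so it vanishes by Lemma 4. This is the case $i=1$.

For general $i$, use (3.13) to bring the point $i$ to the first position, and apply the case $i=1$. Since $r^{1-i}\varphi_i=\varphi_1r^{1-i}$, rotating back with (3.13) in size $n-1$ gives (3.14). ∎

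It remains to identify the normalization. Let $\pi_0$ be the fully nested pattern, which pairs $i$ with $2n+1-i$.

**Theorem 4.** *The components of $\Psi_n$ are coprime, and*

$$\Psi_{n,\pi_0}=\prod_{1\le i<j\le n}(qz_i-q^{-1}z_j)\prod_{n<i<j\le2n}(q^{-1}z_j-qz_i).\tag{3.15}$$

*Thus $\Psi_n$ is the groundstate vector, normalized as in [8]. In particular it does not depend on $\pi_*$.*

For $1\le k<2n$, the pattern $\pi_0$ contains the arch $(k,k+1)$ only when $k=n$. By Lemma 3(i) and the last assertion of Lemma 2, $\Psi_{n,\pi_0}$ vanishes at $z_j=q^2z_i$ whenever $i<j\le n$ or $n<i<j$. It is therefore divisible by the right-hand side of (3.15). That product has degree $n(n-1)$, so the quotient is a constant $\kappa_n$.

At $z_{n+1}=q^2z_n$, the factors of (3.15) involving $z_n$ or $z_{n+1}$ become

$$\prod_{i<n}(-q)(qz_n-z_i)\prod_{j>n+1}(-q^{-1})(qz_n-z_j)=\prod_{k\ne n,n+1}(qz_n-z_k).$$

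Theorem 3 with $i=n$ then gives $\kappa_n=\kappa_{n-1}$. As $\kappa_1=W_1=1$, this proves (3.15).

By (3.15), an irreducible common factor of the components would be proportional to some $z_j-q^2z_i$. It would divide the symmetric polynomial $W_n$, which would then be divisible by all the $z_k-q^2z_1$, $k\ge2$. This is impossible, since $W_n$ is nonzero and has degree at most $n-1$ in $z_1$. ∎

### 3.5. Applications

By Theorems 1 and 2, the probability that the boundary points of the cylinder are paired according to $\pi$ is the rational function $\Psi_{n,\pi}/Z_n$. Setting all the parameters to $1$ gives the sum rule conjectured in [5]. Below, $e_{2n}$ acts on the points $2n$ and $1$.

**Corollary.** *The kernel of $H_n=\sum_{i=1}^{2n}(I-e_i)$ is spanned by a vector $\psi$ with $\psi_{\pi_0}=1$ and $\sum_\pi\psi_\pi=A_n$.*

Put $\psi=3^{-n(n-1)/2}\Psi_n(1,\ldots,1)$. Then $\psi_{\pi_0}=1$ by (3.15). When all the parameters are $1$, we have $a=b=c=-i\sqrt3$, so $Z_n(1,\ldots,1)=3^{n(n-1)/2}A_n$. Theorem 2 gives $\langle\psi\rangle=A_n$.

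By (3.13) the exchange relation holds for $i=2n$ as well, with indices taken modulo $2n$. Differentiating the $i$-th relation with respect to $z_i$ at $z=(1,\ldots,1)$ yields

$$(e_i-I)\Psi_n=(q-q^{-1})\left(\frac{\partial\Psi_n}{\partial z_i}-\frac{\partial\Psi_n}{\partial z_{i+1}}\right).$$

The sum over $i$ telescopes, so $H_n\psi=0$.

Finally, $e_1e_3\cdots e_{2n-1}$ sends all patterns to the same one. The $n$-th power of the stochastic matrix $I-H_n/(2n)$ therefore has a positive row, and the kernel of $H_n$ has dimension one. ∎

## 4. Conclusion

The proof uses the sum of components to control the whole vector. By Lemma 4, an identity between invariant vectors of low degree can be checked on their sums. Both the eigenvector equation and the recursion (3.14) were obtained in this way, and the cyclicity relation (3.13) came as a consequence.

Since $-q=(1+q)^{-1}$, the right-hand side of (3.8) is the defining formula of the Hall–Littlewood polynomial $P_{Y_n}(z;q)$ [20, Ch. III]. Formula (3.7) is thus a vector-valued version of that polynomial, and Theorem 2 can be read as $P_{Y_n}(z;q)=Z_n$.

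The argument depends on closed loops having weight $1$, which is what makes the sum of components a conserved quantity. It does not establish the cyclicity relation of the qKZ system at generic $q$, which the longer constructions of [9,13–16] provide.

## Appendix A. The vector $\Psi_n$ for $n=2$

There are two link patterns, $\pi_0=(1,4)(2,3)$ and $\pi_1=(1,2)(3,4)$. By (3.15) and (3.13),

$$\begin{aligned}
\Psi_{2,\pi_0}&=(qz_1-q^{-1}z_2)(q^{-1}z_4-qz_3)=z_1z_4+z_2z_3-q^2z_1z_3-q\,z_2z_4,\\
\Psi_{2,\pi_1}&=(qz_2-q^{-1}z_3)(q^{-1}z_1-qz_4)=z_1z_2+z_3z_4-q\,z_1z_3-q^2z_2z_4 .
\end{aligned}$$

Their sum is $\sum_{i<j}z_iz_j=Z_2$. At $z_2=q^2z_1$ the first component vanishes and the second becomes $(qz_1-z_3)(qz_1-z_4)$, in agreement with Theorem 3.

This size also shows that the degree bound of Lemma 4 cannot be replaced by $n+1$. Every $e_i$ annihilates $\pi_0-\pi_1$, so the vector

$$\prod_{1\le i<j\le4}(z_i-qz_j)\;(\pi_0-\pi_1)$$

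is invariant. It has zero sum and degree $3$ in each variable.

## References

[1] D. Bressoud, *Proofs and Confirmations: The Story of the Alternating Sign Matrix Conjecture*, Cambridge University Press (1999).

[2] G. Kuperberg, *Another proof of the alternating sign matrix conjecture*, Int. Math. Res. Notices (1996) 139–150.

[3] V. Korepin, *Calculation of norms of Bethe wave functions*, Comm. Math. Phys. 86 (1982) 391–418.

[4] A. Izergin, *Partition function of the six-vertex model in a finite volume*, Sov. Phys. Dokl. 32 (1987) 878–879.

[5] M. T. Batchelor, J. de Gier and B. Nienhuis, *The quantum symmetric XXZ chain at $\Delta=-1/2$, alternating sign matrices and plane partitions*, J. Phys. A 34 (2001) L265–L270, cond-mat/0101385.

[6] A. V. Razumov and Yu. G. Stroganov, *Combinatorial nature of ground state vector of $O(1)$ loop model*, Theor. Math. Phys. 138 (2004) 333–337, math.CO/0104216.

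[7] L. Cantini and A. Sportiello, *Proof of the Razumov–Stroganov conjecture*, J. Combin. Theory Ser. A 118 (2011) 1549–1574.

[8] P. Di Francesco and P. Zinn-Justin, *Around the Razumov–Stroganov conjecture: proof of a multi-parameter sum rule*, Electron. J. Combin. 12 (2005) R6, math-ph/0410061.

[9] V. Pasquier, *Quantum incompressibility and Razumov Stroganov type conjectures*, Ann. Henri Poincaré 7 (2006) 397–421, cond-mat/0506075.

[10] P. Di Francesco and P. Zinn-Justin, *Quantum Knizhnik–Zamolodchikov equation, generalized Razumov–Stroganov sum rules and extended Joseph polynomials*, J. Phys. A 38 (2005) L815–L822, math-ph/0508059.

[11] P. Zinn-Justin, *Six-vertex, loop and tiling models: integrability and combinatorics*, arXiv:0901.0665.

[12] D. Romik, *Connectivity patterns in loop percolation I: the rationality phenomenon and constant term identities*, arXiv:1303.6341.

[13] P. Di Francesco and P. Zinn-Justin, *Quantum Knizhnik–Zamolodchikov equation, totally symmetric self-complementary plane partitions and alternating sign matrices*, math-ph/0703015.

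[14] A. V. Razumov, Yu. G. Stroganov and P. Zinn-Justin, *Polynomial solutions of qKZ equation and ground state of XXZ spin chain at $\Delta=-1/2$*, arXiv:0704.3542.

[15] M. Kasatani and V. Pasquier, *On polynomials interpolating between the stationary state of a $O(n)$ model and a Q.H.E. ground state*, cond-mat/0608160.

[16] K. Al Qasimi, B. Nienhuis and J. V. Stokman, *Towers of solutions of qKZ equations and their applications to loop models*, arXiv:1903.08677.

[17] R. Rimányi, V. Tarasov, A. Varchenko and P. Zinn-Justin, *Extended Joseph polynomials, quantized conformal blocks, and a $q$-Selberg type integral*, arXiv:1110.2187.

[18] S. Okada, *Enumeration of symmetry classes of alternating sign matrices and characters of classical groups*, J. Algebraic Combin. 23 (2006) 43–69, math.CO/0408234.

[19] Yu. G. Stroganov, *A new way to deal with Izergin–Korepin determinant at root of unity*, math-ph/0204042; *Izergin–Korepin determinant reloaded*, math-ph/0409072.

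[20] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd edition, Oxford University Press (1995).
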